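\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\I}{\mathcal{I}}

\title{Integrability and concentration of the truncated variation:\\
a short proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated variation of a path at a level $c>0$ is the variation that
remains when $c$ is deducted from the size of every increment. Bednorz and
\L ochowski showed that an Orlicz condition on the increments of a process
yields strong integrability of its truncated variation. We give a short,
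self-contained proof of their theorem. A tiling by dyadic intervals bounds
the mean of the truncated variation by a single moment of the increments.
The theorem follows when this bound is applied conditionally on the event
that the truncated variation is large. The convexity assumptions of the
original statement are not needed.
\end{abstract}

\noindent\emph{Keywords:} chaining; fractional Brownian motion; Orlicz
functions; truncated variation.

\section{Introduction}

Consider a real process $X(t)$, $0\le t\le S$, whose paths are
c\`adl\`ag. Its total variation is often infinite, because of the many small
oscillations of the paths. The truncated variation discounts these
oscillations. For a function $f\colon[0,S]\to\mathbb{R}$ and a level $c>0$ it
is given by
\begin{equation}\label{def}
\TV^c(f,S)=\sup_{k}\ \sup_{0\le t_0<\dots<t_k\le S}\
\sum_{i=1}^k\bigl(|f(t_i)-f(t_{i-1})|-c\bigr)_+ .
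\end{equation}
\L ochowski \cite{Loch} identified this number, for c\`adl\`ag $f$, as the
least total variation of a function within uniform distance $c/2$ of $f$.
Its growth as $c\downarrow0$ was described by \L ochowski and Mi\l o\'s
\cite{LM} for continuous semimartingales. For fractional Brownian motions see
Picard \cite{Pic} and Das et al.\ \cite{DLMP}.

Our subject is the tail of $\TV^c(X,S)$ when $c$ is fixed. The general result
here is due to Bednorz and \L ochowski \cite[Theorem~1]{BL15}. Roughly, it
says that if the variables $|X(t)-X(s)|/|t-s|^q$ are bounded in the Orlicz
space of a rapidly growing function $\varphi$, then so is the $q$th power of
$\TV^c(X,S)/(c^{(q-1)/q}S)$. For a fractional Brownian motion $W_H$ with Hurst
index $H$ this gives
\[
\Prob\bigl(\TV^c(W_H,S)\ge B_H\,c^{(H-1)/H}S(1+u)\bigr)\le\exp(-u^{2H}),
\qquad u\ge0 .
\]

The proof in \cite{BL15} takes seven lemmas. It sorts the intervals of a
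partition by length, builds an approximating path for each endpoint, and
counts how often a step of such a path can be used. Four resulting sums are
then estimated by Jensen's inequality for $\varphi(x)$ and $\varphi(x^q)$. The
same authors later found a shorter argument \cite{BL16}, which is the simplest
earlier one that we know. It keeps the combinatorial construction, but
estimates moments, under an additional hypothesis on truncated increments.
That hypothesis is verified there for increments with tails of order
$\exp(-x^p)$, $p\ge1$. General Orlicz functions are not treated.

We prove the full theorem from an estimate of the mean alone. If the
increments satisfy $\|X(t)-X(s)\|_{2/q}\le\sigma|t-s|^q$, then $\E\TV^c(X,S)$
is at most a constant times $\sigma^{1/q}c^{(q-1)/q}S$. Under the Orlicz
condition, the same hypothesis holds conditionally on any event $A$, with
$\sigma$ of order $\varphi^{-1}(1/\Prob(A))$. Taking for $A$ the event that
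$\TV^c(X,S)$ exceeds a given level finishes the proof. In this way $\varphi$
never enters the chaining, and neither approximating paths nor convexity are
required.

Several ingredients are borrowed. The geometrically decreasing truncation
levels come from \cite{BL15}. The freedom to move the starting scale of the
chaining is used in \cite{BL16}, and our Lemma~\ref{path} is a variant of
Lemma~2 of that paper. We obtain it from the classical tiling of an interval by
dyadic ones, familiar from the Rademacher--Menshov theorem and from estimates
of $p$-variation; see, for instance, Yang and Lyons \cite{YL}. Deducing tail
bounds from integrals over arbitrary events is a known device for suprema of
processes; see Ledoux and Talagrand \cite[Section~11.1]{LT} or Scheutzow
\cite[Lemma~2.3]{Sch}. What we add is the observation that these tools reduce
the whole theorem to one first-moment estimate. No result from these
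references is used in the proof.

Section~\ref{chain} opens with the assumptions and the theorem. The grids are
introduced in Section~\ref{grid}, the proof occupies Section~\ref{proof}, and
Section~\ref{fbm} returns to the fractional Brownian motion. The separate
results of \cite{BL15} on diffusions and L\'evy processes are not discussed.

\section{The chaining estimate}\label{chain}

Fix $S>0$ and $0<q<1$. Let $\varphi$ be an increasing bijection of
$[0,\infty)$ onto itself, and write $\psi=\varphi^{-1}$. We suppose that, for
some $L<\infty$,
\begin{equation}\label{log}
\psi(xy)\le L\bigl(\psi(x)+\psi(y)\bigr),\qquad x,y\ge0 .
\end{equation}
The basic examples are $\varphi_p(x)=2^{x^p}-1$, $p>0$. For them (\ref{log})
follows from $1+xy\le(1+x)(1+y)$.

The process $X(t)$, $t\in[0,S]$, has c\`adl\`ag paths, and for some
$0<C<\infty$ its increments satisfy
\begin{equation}\label{incr}
\E\,\varphi\biggl(\frac{|X(t)-X(s)|}{C|t-s|^q}\biggr)\le1,
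\qquad s,t\in[0,S],\ s\ne t .
\end{equation}

\begin{theorem}\label{main}
There is a finite constant $K=K(\varphi,q)$ with the following property. If
$X$ satisfies \eqref{incr} and $c>0$, then for some random variable $Z\ge0$
with $\E Z\le1$,
\begin{equation}\label{bound}
\TV^c(X,S)\le K\,C^{1/q}c^{(q-1)/q}S\,\bigl[\varphi^{-1}(Z)\bigr]^{1/q}
\qquad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1 of \cite{BL15} assumes in addition that $\varphi(1)=1$ and that
$\varphi(x)$ and $\varphi(x^q)$ are convex, at least for large $x$. Its
conclusion is
\[
\TV^c(X,S)\le c^{(q-1)/q}S\Bigl[K_1\,\varphi^{-1}(Z_1+D_\varphi)
+K_2\bigl[\varphi^{-1}(Z_2+D_{\varphi,q})\bigr]^{1/q}\Bigr],
\]
where $Z_1,Z_2\ge0$ have means at most $1$, and the constants
$D_\varphi,D_{\varphi,q}\ge0$ record where convexity begins. There, as here,
the random variables depend on $c$; the constant $C$ is absorbed into $K_1$
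and $K_2$. This statement follows from (\ref{bound}) on taking $Z_1=Z_2=Z$ and
$K_1=K_2=KC^{1/q}$.
\end{remark}

For $\varphi=\varphi_p$ the theorem gives the concentration inequality of
\cite[Corollary~2]{BL15}.

\begin{corollary}\label{tail}
If $X$ satisfies \eqref{incr} with $\varphi=\varphi_p$, $p>0$, then for all
$c>0$ and $u\ge0$,
\[
\Prob\bigl(\TV^c(X,S)\ge B_{p,q}\,C^{1/q}c^{(q-1)/q}S(1+u)\bigr)
\le\exp(-u^{pq}),
\]
where $B_{p,q}=3^{1/(pq)}K(\varphi_p,q)$.
\end{corollary}

\begin{proof}
Let $V=\TV^c(X,S)/(KC^{1/q}c^{(q-1)/q}S)$. By (\ref{bound}),
$\E\,2^{V^{pq}}\le2$. With $w=(1+u)^{pq}\ge1$, Markov's inequality gives
$\Prob(V^{pq}\ge3w)\le2^{1-3w}\le4^{-w}\le\exp(-u^{pq})$.
\end{proof}

\subsection{Approximating grids}\label{grid}

Let $h>0$ be a mesh, to be chosen later. For $n\ge0$ put
\[
T_n=\{S-k2^{-n}h:\ k=0,1,2,\dots\}\cap[0,S],
\]
and let $\I_n$ be the family of closed intervals between consecutive points of
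$T_n$. We call them the \emph{cells} of level $n$. They have length $2^{-n}h$,
so
\begin{equation}\label{count}
\#\I_n\le2^nS/h .
\end{equation}
The family $\I_n$ may be empty, and no relation between $h$ and $S$ is assumed.
Any two cells are nested or have disjoint interiors.

Because the grids start from $S$, every point of $[0,S]$ is the limit of a
nonincreasing sequence in $T_\infty=\bigcup_nT_n$. For a right-continuous $f$
it is therefore enough to take points $t_i\in T_\infty$ in (\ref{def}). In
particular, $\TV^c(X,S)$ is measurable. For a cell $I=[a,b]$ we write
$\Delta_If=|f(b)-f(a)|$.

\subsection{Proof of the main theorem}\label{proof}

We first bound the truncated variation of a single path (Lemma~\ref{path}),
then take expectations (Lemma~\ref{mean}), and finally condition. Throughout,
$r=2/q$.

\begin{lemma}\label{path}
Let $f\colon[0,S]\to\mathbb{R}$ be right-continuous. Let $c_0=0$, and let
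$c_1,c_2,\ldots\ge0$ satisfy $2\sum_nc_n\le c$. Then
\[
\TV^c(f,S)\le\sum_{n\ge0}\ \sum_{I\in\I_n}(\Delta_If-c_n)_+ .
\]
\end{lemma}

\begin{proof}
Take $s<t$ in $T_\infty$. The interval $[s,t]$ is tiled by the finitely many
cells that are maximal among those contained in it. For $n\ge1$, at most two of
these tiles have level $n$. Indeed, the cells of level $n$ inside $[s,t]$ form
a row, and each of them other than the first and the last joins one of its
neighbours in the row to form a cell of level $n-1$. So the numbers $c_n$
attached to the tiles add up to at most $c$, and the triangle inequality gives
\[
\bigl(|f(t)-f(s)|-c\bigr)_+\le\sum_{n\ge0}\ \sum_{I\in\I_n,\ I\subset[s,t]}
(\Delta_If-c_n)_+ .
\]
Sum this over the intervals of a partition with points in $T_\infty$. No cell
lies in two of them.
\end{proof}

\begin{lemma}\label{mean}
Let $X$ be any process with right-continuous paths such that, for some
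$\sigma>0$, $\|X(t)-X(s)\|_r\le\sigma|t-s|^q$ for all $s,t\in[0,S]$. Then
\[
\E\TV^c(X,S)\le K_0\,\sigma^{1/q}c^{(q-1)/q}S,\qquad c>0,
\]
where $K_0$ depends only on $q$.
\end{lemma}

\begin{proof}
Choose the mesh $h=(c/\sigma)^{1/q}$, so that $\|\Delta_IX\|_r\le2^{-nq}c$ for
$I\in\I_n$. For $n\ge1$ put $c_n=\kappa\,2^{-nq/2}c$, where
$\kappa=(2^{q/2}-1)/2$; then $2\sum_nc_n=c$. A cell of level $0$ has
$\E\Delta_IX\le c$. For a cell of level $n\ge1$, the inequality
$(x-a)_+\le a(x/a)^r$ gives
\[
\E(\Delta_IX-c_n)_+\le c_n\bigl(2^{-nq}c/c_n\bigr)^r=\kappa^{-r}2^{-n}c_n .
\]
By Lemma~\ref{path} and (\ref{count}),
\[
\E\TV^c(X,S)\le\frac Sh\Bigl(c+\kappa^{-r}\sum_{n\ge1}c_n\Bigr)
\le(1+\kappa^{-r})\,\frac{cS}{h}.
\]
Since $c/h=\sigma^{1/q}c^{(q-1)/q}$, we may take $K_0=1+\kappa^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{log}), $\psi(x^2)\le2L\psi(x)$. Hence $\psi(x)\le(2L)^k\psi(2)$ for
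$2^{2^{k-1}}\le x\le2^{2^k}$, $k\ge1$. So $\psi$ grows more slowly than every
positive power, and for some $M=M(\varphi,q)$,
\begin{equation}\label{growth}
\psi(x)^r\le M(1+x),\qquad x\ge0 .
\end{equation}

Let $A$ be an event of positive probability. Write $\E_A$ for the expectation
under $\Prob(\,\cdot\mid A)$, and put $v=\frac12\Prob(A)^{-1/2}\ge\frac12$. For
$s\ne t$, let
\[
Y=\varphi\biggl(\frac{|X(t)-X(s)|}{C|t-s|^q}\biggr).
\]
By (\ref{incr}), $\E_AY\le1/\Prob(A)=4v^2$, so (\ref{growth}) gives
$\E_A\psi(Y/v^2)^r\le5M$. Two applications of (\ref{log}) show that
\[
\psi(Y)\le L\psi(v^2)+L\psi(Y/v^2)\le2L^2\psi(v)+L\psi(Y/v^2).
\]
By Minkowski's inequality, and since $\psi(v)\ge\psi(1/2)>0$,
\[
\bigl(\E_A\psi(Y)^r\bigr)^{1/r}\le N\psi(v),
\qquad\text{where } N=2L^2+\frac{L(5M)^{1/r}}{\psi(1/2)} .
\]
This says that, under $\Prob(\,\cdot\mid A)$, the process $X$ satisfies the
hypothesis of Lemma~\ref{mean} with $\sigma=CN\psi(v)$. Therefore, with
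$K=K_0N^{1/q}$,
\begin{equation}\label{cond}
\E_A\TV^c(X,S)\le KC^{1/q}c^{(q-1)/q}S\,
\Bigl[\psi\Bigl(\tfrac12\Prob(A)^{-1/2}\Bigr)\Bigr]^{1/q}.
\end{equation}

In particular, $\TV^c(X,S)$ is almost surely finite, and we can define $Z\ge0$
by requiring equality in (\ref{bound}). Let $z>0$ and $A=\{Z>z\}$. If
$\Prob(A)>0$, the left side of (\ref{cond}) is at least
$KC^{1/q}c^{(q-1)/q}S\,\psi(z)^{1/q}$, whence $z\le\frac12\Prob(A)^{-1/2}$.
Thus $\Prob(Z>z)\le(2z)^{-2}$ for every $z>0$, and
\[
\E Z\le\int_0^\infty\min\bigl\{1,(2z)^{-2}\bigr\}\,dz=1 .\qedhere
\]
\end{proof}

\subsection{Application to fractional Brownian motion}\label{fbm}

Let $H\in(0,1)$, and let $W_H$ be a continuous centred Gaussian process with
$\E|W_H(t)-W_H(s)|^2=|t-s|^{2H}$. A standard normal variable $G$ satisfies
\[
\E\,\varphi_2(|G|/2)=\bigl(1-\tfrac12\ln2\bigr)^{-1/2}-1<1 .
\]
So (\ref{incr}) holds for $W_H$ with $\varphi=\varphi_2$, $q=H$ and $C=2$, and
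Corollary~\ref{tail} recovers \cite[Corollary~3]{BL15}.

\begin{corollary}
For every $H\in(0,1)$ there is $B_H<\infty$ such that, for all $S,c>0$ and
$u\ge0$,
\[
\Prob\bigl(\TV^c(W_H,S)\ge B_H\,c^{(H-1)/H}S(1+u)\bigr)\le\exp(-u^{2H}).
\]
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BL15} Bednorz, W.M. and \L ochowski, R.M. (2015). Integrability and
concentration of the truncated variation for the sample paths of fractional
Brownian motions, diffusions and L\'evy processes. \emph{Bernoulli}
\textbf{21} 437--464. arXiv:1211.3870.

\bibitem{BL16} Bednorz, W. and \L ochowski, R. (2016). Moments approach to the
concentration properties of truncated variation. arXiv:1603.07901.

\bibitem{DLMP} Das, P., \L ochowski, R., Matsuda, T. and Perkowski, N. (2023).
Level crossings of fractional Brownian motion. arXiv:2308.08274.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach
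Spaces: Isoperimetry and Processes}. Berlin: Springer.

\bibitem{Loch} \L ochowski, R.M. (2013). On a generalisation of the
Hahn--Jordan decomposition for real c\`adl\`ag functions. \emph{Colloq. Math.}
\textbf{132} 121--138.

\bibitem{LM} \L ochowski, R.M. and Mi\l o\'s, P. (2013). On truncated
variation, upward truncated variation and downward truncated variation for
diffusions. \emph{Stochastic Process. Appl.} \textbf{123} 446--474.

\bibitem{Pic} Picard, J. (2008). A tree approach to $p$-variation and to
integration. \emph{Ann. Probab.} \textbf{36} 2235--2279.

\bibitem{Sch} Scheutzow, M. (2008). Chaining techniques and their application
to stochastic flows. arXiv:0804.1263.

\bibitem{YL} Yang, D. and Lyons, T.J. (2011). The partial sum process of
orthogonal expansion as geometric rough process with Fourier series as an
example---an improvement of Menshov--Rademacher theorem. arXiv:1109.1072.

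\end{thebibliography}

\end{document}
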